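\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Interference Elimination for Over-the-Air Federated Learning: A Short Proof via Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reconfigurable intelligent surface (RIS) can protect over-the-air federated learning (AirFL) against interferers whose channels are unknown. Shi \emph{et al.} showed that aligning the RIS with a weighted sum of the target channels gives an unbiased gradient estimate, and they determined its mean square error (MSE) exactly. Their derivation uses the bivariate Rayleigh density, Bessel integrals, and a separate calculation for each type of second moment. In this paper, we replace that derivation by one change of basis. A real rotation of the device coordinates turns the weighted sum into the channel of a single virtual device, and the second-moment matrix becomes diagonal. The means, the variances, and the exact MSE follow for all weights and all numbers of RIS elements. The only integral needed is the mean of a Rayleigh variable. We also recover the convergence theorem of Shi \emph{et al.} with its original constants, repairing a sign error in its proof.
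\end{abstract}

\section{Introduction}
\IEEEPARstart{O}{ver-the-air} federated learning (AirFL) lets the wireless channel add up the local gradients of many devices. Any interfering signal enters the same sum. One remedy is to match the receiver to the sum of the target channels, so that the desired signals accumulate coherently and the others average out. For a server with many antennas, this is the random orthogonalization of \cite{RO}.

Shi \emph{et al.} \cite{Shi} obtained this effect with one receive antenna and a reconfigurable intelligent surface (RIS) of $N$ elements, aligned with an arbitrarily weighted sum of the target channels. Their main result, \cite[Theorem~3]{Shi}, is an exact formula for the mean square error (MSE) of the gradient estimate. It rests on the means and variances of the effective channels \cite[Theorems~1 and~2]{Shi} and leads to a convergence bound \cite[Theorem~4]{Shi}. The moments are computed entry by entry in \cite[Appendices~A--D]{Shi}. That calculation uses four preliminary lemmas, the bivariate Rayleigh density, two tabulated Bessel integrals, and a tabulated trigonometric integral, and it distinguishes five types of second moment.

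Short arguments are known in special cases. When the phases are matched to a single user, that user sees a sum of Rayleigh amplitudes and the other users see Gaussian channels, as observed for phase-only precoding in \cite{Liang}. For equal weights, the authors of \cite[Appendix~A]{pFL} found the mean by exchangeability of the devices. The mean and variance of each complex effective channel of an analog array were given in \cite[Lemma~1]{Yao}, again for equal weights. However, the MSE formula requires unequal weights, the variances of the \emph{real parts}, and the correlations between devices. To our knowledge, \cite{Shi} contains the only previous proof of it.

Our observation is that the general case is the single-user case in another basis. The contributions are as follows.
\begin{itemize}
\item We obtain all first and second moments, for targets and interferers together, from one rotation (\emph{Lemma~\ref{lem}}). No joint density, special function, or case distinction is needed.
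\item We deduce the exact MSE by evaluating one quadratic form. The same calculation covers both aggregation schemes of \cite{Shi}.
\item We prove the convergence bound of \cite{Shi} with unchanged constants. An intermediate inequality in its original proof can fail (\emph{Remark~\ref{rem:gap}}), and we avoid it.
\end{itemize}
The tools are classical. Rotational invariance of Gaussian vectors is a textbook fact, the first-moment identity in \emph{Lemma~\ref{lem}} is of Bussgang type \cite{Bussgang}, and the convergence proof follows the usual descent argument for nonconvex stochastic optimization \cite{GL}. No result of the cited papers is assumed in our proofs.

Sections~II and~III give the model and the objectives. Section~IV treats the effective channels, Section~V treats the MSE and convergence, and Section~VI concludes. \emph{Theorems~1--4} below contain the theorems with the same numbers in \cite{Shi}, where simulations can also be found.

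We write $\E[\cdot]$, $\mathbb{V}[\cdot]$, and $\Cov$ for expectation, variance, and covariance, and $\Re\{\cdot\}$ and $\angle$ for real part and phase. Transpose, conjugate, and conjugate transpose are marked by $T$, $*$, and $H$. The norm $\|\cdot\|$ is Euclidean, $\delta_{ii'}$ is the Kronecker delta, and $\mathcal{CN}$ is the circularly symmetric complex Gaussian law.

\section{System Model}
We use the model of \cite{Shi}. A parameter server (PS) receives signals from target devices $\cK=\{1,\dots,K\}$ and interferers $\cM=\{K+1,\dots,K+M\}$. Throughout, $k$ ranges over $\cK$, $m$ over $\cM$, and $i$ over $\cK\cup\cM$.

\subsection{Learning Model}
Device $k$ has a loss $F_k$ on $\mathbb{R}^D$, and the global loss $F=\frac1K\sum_kF_k$ has a minimizer $\bw^*$. In round $t$, device $k$ computes a stochastic gradient $\bg_{t,k}$ at the current model $\bw_t$, with $\|\bg_{t,k}\|\le G$. The PS forms an estimate $\hat\bg_t$ of
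\begin{align}
\bg_t=\frac1K\sum_k\bg_{t,k}
\end{align}
and sets $\bw_{t+1}=\bw_t-\eta\hat\bg_t$, starting from a fixed $\bw_0$.

\subsection{Communication Model}
Interferer $m$ sends a unit vector $\bg_{t,m}\in\mathbb{R}^D$. Device $i$ has large-scale fading coefficient $\beta_i>0$ and transmit power $p_i$. The channels from device $i$ to the RIS and from the RIS to the PS are $\bh_{r,i},\bh_p\sim\mathcal{CN}(\mathbf 0,\bI_N)$. The reflection matrix is $\mathbf\Theta=\mathrm{diag}\{e^{j\theta_1},\dots,e^{j\theta_N}\}$, and the noise is $\mathbf z_t\sim\mathcal{CN}(\mathbf 0,\sigma^2\bI_D)$. Dividing the real part of the received signal by a denoising factor $\lambda>0$ gives
\begin{align}
\hat\bg_t&=\sum_i\ell_i\,\bg_{t,i}+\frac{\Re\{\mathbf z_t\}}{\lambda},\label{est}\\
\ell_i&=\frac{\beta_i\sqrt{p_i}}{\lambda}u_i,\qquad u_i=\Re\{\bh_p^H\mathbf\Theta\bh_{r,i}\}.\label{ell}
\end{align}
As in the calculations of \cite{Shi}, the channel vectors and the noise of a round are mutually independent, and are independent of the transmitted signals and of the past. The interfering signals may depend on one another and on the local gradients in any way.

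\section{Performance Objectives}
Two properties of $\hat\bg_t$ are to be established.

\textbf{1) Unbiasedness}: Given the transmitted signals, the mean of $\hat\bg_t$ should be $\bg_t$. By (\ref{est}), this holds when
\begin{align}\label{unb}
\E[\ell_k]=\frac1K,\qquad\E[\ell_m]=0.
\end{align}

\textbf{2) Exact MSE}: We seek a closed form for $\mathrm{MSE}=\E[\|\hat\bg_t-\bg_t\|^2]$, where the expectation covers the channels, the noise, and the signals.

Both properties involve the channels only through the mean and covariance of $\bu=(u_1,\dots,u_{K+M})^T$.

\section{RIS-Based Robust Aggregation}
\subsection{Favorable Propagation and Channel Hardening}
For arbitrary weights $w_k>0$, the phase rule of \cite{Shi} is
\begin{align}\label{phase}
\theta_n=-\angle h_{p,n}^*+\angle\sum_kw_kh_{r,k,n}^*,\quad n=1,\dots,N.
\end{align}
It retains the target signals and removes the interference on average.

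\begin{theorem}\label{th1}
Under (\ref{phase}),
\begin{align}\label{mean}
\E[\ell_k]=\frac{\pi N\beta_k\sqrt{p_k}\,w_k}{4\lambda\sqrt{\sum_{k'}w_{k'}^2}},\qquad\E[\ell_m]=0.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appB}.
\end{IEEEproof}

To describe the fluctuations, define
\begin{align}\label{db}
d_i=\frac{N\beta_i^2p_i}{2\lambda^2},\qquad b=\frac{\pi^2-8}{\pi^2N}\in(0,1).
\end{align}

\begin{theorem}\label{th2}
Under (\ref{phase}), for all $i,i'\in\cK\cup\cM$,
\begin{align}\label{cov}
\Cov(\ell_i,\ell_{i'})=d_i\delta_{ii'}-b\,\E[\ell_i]\,\E[\ell_{i'}].
\end{align}
In particular, $\mathbb{V}[\ell_i]\le d_i=\mathcal O(1/N)$ if $\lambda$ grows linearly in $N$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appB}.
\end{IEEEproof}

\subsection{Robust Aggregation Schemes}
Let $P_i$ be the power budget of device $i$, and put $\alpha_i=\beta_i\sqrt{P_i}$. The interferers use $p_m=P_m$. For the target devices, choose numbers $0<a_k\le\alpha_k$, put $S=\sum_ka_k^{-2}$, and set
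\begin{align}\label{design}
\sqrt{p_k}=\frac{a_k}{G\beta_k},\qquad w_k=\frac1{a_k},\qquad\lambda=\frac{\pi NK}{4G\sqrt S}.
\end{align}
Then $p_k\|\bg_{t,k}\|^2\le P_k$. Both schemes of \cite{Shi} have this form.

\subsubsection{Scheme I}
Take $a_k=\min_{k'}\alpha_{k'}$ for every $k$. The weights are equal, so the phases (\ref{phase}) are the same as for $w_k=1$.

\subsubsection{Scheme II}
Take $a_k=\alpha_k$, so that $p_k=P_k/G^2$.

\begin{proposition}\label{prop}
Every design (\ref{design}) is unbiased.
\end{proposition}
\begin{IEEEproof}
Since $\beta_k\sqrt{p_k}\,w_k=1/G$ and $\sum_kw_k^2=S$, (\ref{mean}) reduces to (\ref{unb}).
\end{IEEEproof}

\section{Performance Analysis}
\subsection{MSE Analysis}
We now state the main theorem.

\begin{theorem}\label{th3}
For every design (\ref{design}),
\begin{align}\label{mse}
\mathrm{MSE}=\underbrace{\sum_kd_k\E[\|\bg_{t,k}\|^2]-b\,\E[\|\bg_t\|^2]}_{\text{computation}}+\Delta,
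\end{align}
where $d_k=8a_k^2S/(\pi^2NK^2)$ and
\begin{align}\label{Delta}
\Delta=\underbrace{\frac{8G^2S}{\pi^2NK^2}\sum_m\alpha_m^2}_{\text{interference}}+\underbrace{\frac{8G^2\sigma^2DS}{\pi^2N^2K^2}}_{\text{noise}}.
\end{align}
Equivalently,
\begin{align}\label{mse2}
\mathrm{MSE}={}&\sum_k\frac{8(a_k^2S+1)-\pi^2}{\pi^2NK^2}\,\E[\|\bg_{t,k}\|^2]\nonumber\\
&+\frac{8-\pi^2}{\pi^2NK^2}\sum_k\sum_{k'\ne k}\E[\bg_{t,k}^T\bg_{t,k'}]+\Delta.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appC}.
\end{IEEEproof}

For Scheme~I, we have $S=K/\min_k\alpha_k^2$ and $a_k^2S=K$, and (\ref{mse2}) is term by term the expression $\mathrm{MSE}_1$ of \cite[Theorem~3]{Shi}. For Scheme~II, we have $a_k=\alpha_k$ and $S=\sum_k\alpha_k^{-2}$, and (\ref{mse2}) is $\mathrm{MSE}_2$.

\begin{remark}[Origin of the cross terms]
The phase rule singles out one direction in the space of devices, that of the weight vector. Each RIS element contributes variance $1-\pi^2/16$ to $\bu$ in this direction and $1/2$ in every orthogonal direction. The difference, $(8-\pi^2)/16$, produces all the cross terms in (\ref{mse2}).
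\end{remark}

\subsection{Convergence Analysis}
The following assumptions are those of \cite{Shi}. We make explicit the independence of the mini-batches, which is used in \cite[Appendix~E]{Shi}.

\emph{Assumption 1}: Each $\nabla F_k$ is $L$-Lipschitz. Consequently,
\begin{align}\label{smooth}
F(\bw+\mathbf s)\le F(\bw)+\nabla F(\bw)^T\mathbf s+\frac L2\|\mathbf s\|^2.
\end{align}

\emph{Assumption 2}: Given the past, the $\bg_{t,k}$ are independent, with means $\nabla F_k(\bw_t)$ and mean square deviations at most $\chi^2$.

\emph{Assumption 3}: $\|\nabla F_k(\bw)\|\le\xi\|\nabla F(\bw)\|$ for all $k$ and $\bw$.

\begin{theorem}\label{th4}
For a design (\ref{design}), put $Q=K^{-2}S\sum_ka_k^2$ and
\begin{align}
\varpi&=L\left(1+\frac{8Q+8-\pi^2}{\pi^2N}\,\xi^2\right),\label{varpi}\\
\varepsilon&=L\left(\frac{8KQ+8+\pi^2(N-1)}{\pi^2NK}\,\chi^2+\Delta\right).\label{eps}
\end{align}
Under \emph{Assumptions 1--3}, for every integer $T\ge1$, the learning rate $\eta=1/(\varpi\sqrt T)$ gives
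\begin{align}\label{conv}
&\frac1T\sum_{t=0}^{T-1}\E[\|\nabla F(\bw_t)\|^2]\nonumber\\
&\qquad\le\frac{2\varpi}{\sqrt T}\left(F(\bw_0)-F(\bw^*)+\frac{\varepsilon}{2\varpi^2}\right).
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appD}.
\end{IEEEproof}

Scheme~I has $Q=1$, and Scheme~II has $Q=K^{-2}\sum_k\alpha_k^2\sum_{k'}\alpha_{k'}^{-2}$. These values give exactly the constants of \cite[Theorem~4]{Shi}.

\begin{remark}[Sign of the cross terms]\label{rem:gap}
In Appendix~E of the arXiv version of \cite{Shi}, the inner products in (\ref{mse2}) are replaced by upper bounds, although their coefficient is negative. For Scheme~I with $\chi=0$, the resulting bound on the computation error is $(16-\pi^2)\xi^2\|\nabla F\|^2/(\pi^2N)$. To see that it can fail, take $D=1$, $K=3$, $F(w)=\cos w$, $F_1=F_2=3F$, and $F_3=-3F$, with exact gradients and $\xi=3$. In units of $\|\nabla F\|^2/(\pi^2N)$, the computation error in (\ref{mse}) is $80-\pi^2\approx70.1$, whereas the bound is $9(16-\pi^2)\approx55.2$. The theorem remains true because the descent argument has enough slack.
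\end{remark}

\section{Conclusion}
Under independent Rayleigh fading, aligning an RIS with a weighted sum of channels is the same, up to a rotation, as aligning it with one channel. This gives the mean and covariance of all effective channels at once, and with them the exact MSE and the convergence bound of \cite{Shi}. The rotation relies on the Gaussian law of the device-to-RIS channels, so other fading laws on those links would need a different argument.

\appendices
\section{Preliminary Lemma}\label{appA}
If $h\sim\mathcal{CN}(0,1)$, then $|h|^2$ is exponential with mean one. Hence $\E[|h|^2]=1$ and $\E[|h|]=\int_0^\infty\sqrt s\,e^{-s}\,\mathrm ds=\sqrt\pi/2$.

\begin{lemma}\label{lem}
Let $\bh\sim\mathcal{CN}(\mathbf 0,\bI)$, let $\bv$ be a real unit vector, and put $\bx=\Re\{e^{-j\angle(\bv^T\bh)}\bh\}$. Then
\begin{align}\label{key}
\E[\bx]=\frac{\sqrt\pi}2\bv,\qquad\E[\bx\bx^T]=\frac12(\bI+\bv\bv^T).
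\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\mathbf U$ be a real orthogonal matrix. Replacing $(\bh,\bv)$ by $(\mathbf U\bh,\mathbf U\bv)$ preserves the law of $\bh$ and the value of $\bv^T\bh$, and it replaces $\bx$ by $\mathbf U\bx$. It therefore suffices to prove (\ref{key}) for $\bv=(1,0,\dots,0)^T$.

In that case $x_1=|h_1|$. Given $h_1$, the other entries $x_i=\Re\{e^{-j\angle h_1}h_i\}$ are independent, with mean $0$ and variance $1/2$ by circular symmetry. Thus $\E[\bx]=(\frac{\sqrt\pi}2,0,\dots,0)^T$ and $\E[\bx\bx^T]=\mathrm{diag}\{1,\frac12,\dots,\frac12\}$, which is (\ref{key}).
\end{IEEEproof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{appB}
Let $\bv\in\mathbb R^{K+M}$ be the vector $(w_1,\dots,w_K,0,\dots,0)^T$ scaled to unit length. Let $\bh_n=(h_{r,i,n})_i\sim\mathcal{CN}(\mathbf 0,\bI_{K+M})$ collect the channels from all devices to element $n$. By (\ref{phase}),
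\begin{align}
\bu=\sum_{n=1}^N|h_{p,n}|\,\Re\{e^{-j\angle(\bv^T\bh_n)}\bh_n\}.
\end{align}
The summands are independent, and $h_{p,n}$ is independent of $\bh_n$. By \emph{Lemma~\ref{lem}}, each summand has mean $\frac\pi4\bv$ and second-moment matrix $\frac12(\bI+\bv\bv^T)$. Hence $\E[\bu]=\frac{\pi N}4\bv$ and
\begin{align}
\Cov(\bu)&=\frac N2(\bI+\bv\bv^T)-\frac{\pi^2N}{16}\bv\bv^T\nonumber\\
&=\frac N2\bI-b\,\E[\bu]\,\E[\bu]^T.
\end{align}
Scaling entry $i$ by $\beta_i\sqrt{p_i}/\lambda$ gives (\ref{mean}) and (\ref{cov}).\hfill$\blacksquare$

\section{Proof of Theorem \ref{th3}}\label{appC}
Condition on the transmitted signals. By \emph{Proposition~\ref{prop}},
\begin{align}
\hat\bg_t-\bg_t=\sum_i(\ell_i-\E[\ell_i])\,\bg_{t,i}+\frac{\Re\{\mathbf z_t\}}\lambda.
\end{align}
The noise is centered and independent of the $\ell_i$. By (\ref{cov}) and (\ref{unb}), the conditional MSE is therefore
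\begin{align}\label{cmse}
&\sum_{i,i'}\Cov(\ell_i,\ell_{i'})\,\bg_{t,i}^T\bg_{t,i'}+\frac{\sigma^2D}{2\lambda^2}\nonumber\\
&\qquad=\sum_id_i\|\bg_{t,i}\|^2-b\|\bg_t\|^2+\frac{\sigma^2D}{2\lambda^2}.
\end{align}
From (\ref{design}), $1/(2\lambda^2)=8G^2S/(\pi^2N^2K^2)$ and $\beta_k^2p_k=a_k^2/G^2$, which give the stated $d_k$. Since $\|\bg_{t,m}\|=1$ and $\beta_m^2p_m=\alpha_m^2$, the interference and noise terms sum to $\Delta$. Averaging over the signals gives (\ref{mse}). Expanding $\|\bg_t\|^2=K^{-2}\sum_{k,k'}\bg_{t,k}^T\bg_{t,k'}$ gives (\ref{mse2}).\hfill$\blacksquare$

\section{Proof of Theorem \ref{th4}}\label{appD}
Put $A=\sum_kd_k=8Q/(\pi^2N)$. Then (\ref{varpi}) and (\ref{eps}) read
\begin{align*}
\frac\varpi L=1+(A-b)\xi^2,\qquad\frac\varepsilon L=\Big(A+\frac{1-b}K\Big)\chi^2+\Delta.
\end{align*}
The Cauchy--Schwarz inequality gives $Q\ge1$. Since $\pi^2-8<2$, we have $b\le A/4$, that is, $A\le\frac43(A-b)$. Thus
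\begin{align}\label{slack}
\varpi\ge L,\qquad L(A\xi^2+1-b)\le\tfrac43\varpi.
\end{align}

Let $\E_t$ denote expectation given the rounds before $t$, and put $\gamma_t=\|\nabla F(\bw_t)\|^2$. \emph{Assumptions 2} and \emph{3} give
\begin{align*}
\E_t[\|\bg_{t,k}\|^2]\le\xi^2\gamma_t+\chi^2,\qquad\E_t[\|\bg_t\|^2]\le\gamma_t+\frac{\chi^2}K.
\end{align*}
Given the past and the signals, $\hat\bg_t$ has mean $\bg_t$ and MSE (\ref{cmse}). Hence $\E_t[\hat\bg_t]=\nabla F(\bw_t)$ and, as $1-b>0$,
\begin{align}
\E_t[\|\hat\bg_t\|^2]&=\sum_kd_k\E_t[\|\bg_{t,k}\|^2]+(1-b)\E_t[\|\bg_t\|^2]+\Delta\nonumber\\
&\le(A\xi^2+1-b)\gamma_t+\varepsilon/L.
\end{align}
Apply (\ref{smooth}) with $\mathbf s=-\eta\hat\bg_t$, and use (\ref{slack}) and $\eta\varpi=1/\sqrt T$. This yields
\begin{align*}
\E[F(\bw_{t+1})-F(\bw_t)]\le-\eta\Big(1-\frac2{3\sqrt T}\Big)\E[\gamma_t]+\frac{\eta^2\varepsilon}2.
\end{align*}
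For $T\ge2$, the factor in parentheses is at least $1/2$. Summing over $t$ and using $F(\bw_T)\ge F(\bw^*)$, we obtain
\begin{align}
\frac\eta2\sum_{t=0}^{T-1}\E[\gamma_t]\le F(\bw_0)-F(\bw^*)+\frac\varepsilon{2\varpi^2}.
\end{align}
Division by $\eta T/2=\sqrt T/(2\varpi)$ gives (\ref{conv}).

For $T=1$, apply (\ref{smooth}) at $\bw_0$ with $\mathbf s=-\nabla F(\bw_0)/L$. It gives $\gamma_0\le2L(F(\bw_0)-F(\bw^*))$, which implies (\ref{conv}) because $\varpi\ge L$ and $\varepsilon\ge0$.\hfill$\blacksquare$

\end{document}
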